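\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\allowdisplaybreaks

\begin{document}

\title[Critical Hamiltonian systems and optimal flatness]{Positive multi-bubbling solutions to Hamiltonian systems on the whole critical hyperbola, and the optimal order of flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system
\[
-\Delta u=K_1(y)v^p,\qquad -\Delta v=K_2(y)u^q,\qquad u,v>0\quad\text{in }\R^N,
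\]
where $\frac1{p+1}+\frac1{q+1}=\frac{N-2}N$, $p\le q$, and the radial potentials have local maxima of orders $m_1,m_2$ on a common sphere. Guo, Liu and Peng found solutions of arbitrarily large energy for $N\ge5$ and certain $p>\frac{N+1}{N-2}$. We obtain such solutions for every $N\ge3$ and every point of the hyperbola. With $m=\min\{m_1,m_2\}$ and $\gamma=\min\{N-2,p(N-2)-2\}$, we require that $m<\gamma$ or $m_1=\gamma<N-2$, and that $m$ exceed an explicit number $m_*<1$, which is zero for $q\le N-1$.

The upper condition is optimal. When it fails, a Harnack inequality bounds the energy of all solutions near the sphere, under a regularity assumption on the potentials. For explicit potentials the total energy is bounded. For $m<m_*$ there are no solutions of the polygonal type constructed here.
\end{abstract}

\maketitle

\section{Introduction and main results}

We study the elliptic system
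\begin{equation}\label{eq1}
\begin{cases}
-\Delta u=K_1(y)v^p,& y\in\R^N,\\
-\Delta v=K_2(y)u^q,& y\in\R^N,\\
u,v>0,
\end{cases}
\end{equation}
where $N\ge3$, the potentials $K_1,K_2$ are positive, bounded, continuous and radial, and $p,q>0$ lie on the critical hyperbola
\begin{equation}\label{pq}
\frac1{p+1}+\frac1{q+1}=\frac{N-2}N.
\end{equation}
We label the exponents so that $p\le q$. Then $\frac2{N-2}<p\le\frac{N+2}{N-2}\le q$ and $pq>1$.

A \emph{solution} is a pair of positive continuous functions in $L^{q+1}\times L^{p+1}$ which vanish at infinity and satisfy \eqref{eq1} in distributions. If $G$ is the fundamental solution of $-\Delta$, then $u=G*(K_1v^p)$ and $v=G*(K_2u^q)$. The pair belongs to $\dot W^{2,\frac{p+1}p}\times\dot W^{2,\frac{q+1}q}$, and its energy is $\frac2N\int K_2u^{q+1}$.

For $K_1=K_2=1$ we have the critical Lane--Emden system. Its ground state was found by Lions \cite{Lions}. Hulshof and Van der Vorst \cite{HV} determined its decay, and Frank, Kim and Pistoia \cite{FKP} proved its non-degeneracy. Guo, Hu, Peng and Yuan \cite{GHPY} have recently shown that it is the only positive solution, up to translations and dilations.

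For $p=q$, $K_1=K_2=K$ and $u=v$ we have the prescribed scalar curvature equation. When $N\ge5$ and $K$ has a local maximum of order $m\in[2,N-2)$ on a sphere, Wei and Yan \cite{WY} constructed solutions with many bubbles at the vertices of a regular polygon. Flatness of order $N-2$ leads instead to a priori estimates; see Li \cite{Li} and Chen and Lin \cite{CL}. Ji and Pu \cite{JP} have given an example with $m=N-2$ and only finitely many solutions.

Guo, Liu and Peng \cite[Theorem 1.1]{GLP} extended the construction of \cite{WY} to \eqref{eq1}. They assume $N\ge5$, $2\le m_1,m_2<N-2$, $\min\{m_1,m_2\}<(2p-1)(N-2)-8$, and a lower bound on $p$ which implies $p>\frac{N+1}{N-2}$. They leave smaller $p$ open. Chen and Huang \cite{CH} found other configurations, again for $p>\frac{N+1}{N-2}$, and a related system with a linear potential is treated in \cite{GXY} for $p>\frac N{N-2}$. Guo, Kim, Pistoia and Yan \cite{GKPY} constructed sign-changing solutions with constant coefficients, and suggested that positive solutions should be within reach for all $p>1$.

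\medskip
Here we treat the whole hyperbola, including $p\le1$ and $N=3,4$, and determine how flat the potentials may be. Set
\[
\alpha=\frac N{p+1},\qquad\beta=\frac N{q+1},\qquad\kappa=p(N-2)-2,\qquad\gamma=\min\{N-2,\kappa\}.
\]
Then $\alpha+\beta=N-2$, $p\alpha=\beta+2$, $q\beta=\alpha+2$ and $\kappa=(p+1)\beta$. We assume:

\smallskip
{\bf(K)} There are $r_0,c_i,m_i>0$ such that $K_i(r)=1-(c_i+o(1))|r-r_0|^{m_i}$ as $r\to r_0$, $i=1,2$.

\smallskip\noindent
Write $m=\min\{m_1,m_2\}$. The flatness condition is

\smallskip
{\bf(F)} $m<\gamma$, or $m_1=\gamma<N-2$.

\smallskip\noindent
Finally, let
\[
m_*=\begin{cases}0,&q\le N-1,\\ \min\{\beta,\gamma(1-\beta)\},&q>N-1.\end{cases}
\]

\begin{Thm}\label{th1}
Let $N\ge3$ and let $p\le q$ satisfy \eqref{pq}. If {\bf(K)} and {\bf(F)} hold and $m>m_*$, then \eqref{eq1} has infinitely many non-radial solutions. Their energy in any neighbourhood of $\{|y|=r_0\}$ is unbounded.
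\end{Thm}

\begin{Rem}
We always have $m_*<\min\{1,\gamma\}$. So the admissible range of $m$ is never empty, and the condition $m>m_*$ only concerns potentials with a cusp. In the setting of \cite{GLP}, where boundedness of $K_i$ is tacit, $\gamma=N-2$ and $m_*=0$. For non-degenerate maxima, that is $m_1=m_2=2$, condition {\bf(F)} means exactly that $N\ge5$ and $p\ge\frac4{N-2}$.
\end{Rem}

To describe the solutions we recall two facts about the limit problem. We write $\jb y=(1+|y|^2)^{1/2}$, and $f\asymp g$ if $f/g$ lies between two positive constants.

\begin{Lem}[\cite{Lions,HV}]\label{lemasym}
The system $-\Delta U=V^p$, $-\Delta V=U^q$ has a positive, radial, strictly decreasing solution with $U(0)=1$. It satisfies $V\asymp\jb y^{2-N}$. Moreover $U\asymp\jb y^{-\gamma}$ if $\kappa\ne N-2$, and $U\asymp\jb y^{2-N}\log(2+|y|)$ if $\kappa=N-2$.
\end{Lem}

Put $D_0=y\cdot\nabla+\beta$, $D_0'=y\cdot\nabla+\alpha$, and $D_l=D_l'=\partial_l$ for $1\le l\le N$.

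\begin{Lem}[\cite{FKP}]\label{lemnonde}
The solutions of $-\Delta\Psi=pV^{p-1}\Phi$, $-\Delta\Phi=qU^{q-1}\Psi$ which vanish at infinity are spanned by $(D_lU,D_l'V)$, $0\le l\le N$.
\end{Lem}

Let $x_j=r(\cos\frac{2\pi j}k,\sin\frac{2\pi j}k,0)$ for $j\in\mathbb Z/k\mathbb Z$. A sequence of solutions $(u_k,v_k)$ with $k\to\infty$ is called \emph{polygonal} if there are $\eps=\eps_k=o(1/k)$ and $r=r_k=r_0+O(\eps_k)$ such that
\begin{gather*}
v_k(y)=(1+o(1))\sum_j\eps^{-\alpha}V\Big(\frac{y-x_j}\eps\Big)\quad\text{uniformly in }\R^N,\\
(\eps^\beta u_k,\eps^\alpha v_k)(x_0+\eps\,\cdot)\to(U,V)\quad\text{locally uniformly}.
\end{gather*}
Theorem \ref{th1} follows from a more precise statement.

\begin{Thm}\label{th2}
Under the assumptions of Theorem \ref{th1}, there is a polygonal sequence $(u_k,v_k)$, defined for all large $k$, with $\int K_2u_k^{q+1}=k\big(\int U^{q+1}+o(1)\big)$.
\end{Thm}

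For the converse we sometimes need to differentiate {\bf(K)}:

\smallskip
{\bf(K$'$)} For small $|r-r_0|>0$, each $K_i$ is $C^2$, with $|K_i'|\asymp|r-r_0|^{m_i-1}$ and $|K_i''|\le C|r-r_0|^{m_i-2}$.

\begin{Thm}\label{th3}
Let $N\ge3$, let $p\le q$ satisfy \eqref{pq}, and assume {\bf(K)}.
\begin{enumerate}
\item[(i)] If a polygonal sequence exists, then {\bf(F)} holds and $m\ge m_*$.
\item[(ii)] If {\bf(F)} fails and {\bf(K$'$)} holds, there are a neighbourhood $\mathcal O$ of $\{|y|=r_0\}$ and a constant $C$ such that $\int_{\mathcal O}K_2u^{q+1}\le C$ for every solution.
\item[(iii)] If {\bf(F)} fails and $K_i(r)=\exp(-|r^{2N}-1|^{m_i})$, then $\int_{\R^N}K_2u^{q+1}\le C$ for every solution.
\end{enumerate}
\end{Thm}

Thus, under {\bf(K)}, {\bf(K$'$)} and $m>m_*$, the energy near the sphere is unbounded if and only if {\bf(F)} holds.

\begin{Rem}
Parts (ii) and (iii) assume nothing about the symmetry or shape of the solutions. They use the classification in the preprint \cite{GHPY}, while the other results do not. When $q>N-1$, we do not decide whether polygonal sequences exist at $m=m_*$, or whether solutions of another shape can have large energy for $m\le m_*$. The non-degeneracy question studied in \cite{GLP} is not considered here.
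\end{Rem}

\begin{Rem}
The polygon and the use of $k$ as a parameter come from \cite{WY}. Defining $u$ as the potential of $v^p$, rather than as a sum of bubbles, follows \cite{KP,GKPY}. Pohozaev identities replace the reduced energy, as in \cite{PWW}.

Two further devices are used. A partition of unity turns \eqref{eq1} into an equation for one bubble, in a space independent of $k$. The Pohozaev identities are localized by a cut-off in the ratio $u/U$, which makes their errors small compared with the interaction, whatever the rest of the solution looks like. The resulting Proposition \ref{proppoh} gives both existence and the converse. For constant coefficients it is related to the isolation theorem in \cite[Section 2]{GHPY}.
\end{Rem}

Section 2 contains the reduction. Section 3 establishes the Pohozaev identities and proves Theorem \ref{th2}. Theorem \ref{th3} is proved in Section 4. The expansions and technical estimates are collected in two appendices.

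\section{Finite-dimensional reduction}

Lemma \ref{lemasym}, Newton's formula for radial potentials and \eqref{conv} give, for $\rho\ge1$,
\begin{equation}\label{basic}
\begin{gathered}
V^{p+1}\asymp\jb y^{-N-\kappa},\qquad U^q\le C\jb y^{-N-2},\qquad U^{q+1}\le CV^{p+1},\\
U(\rho)\asymp V(\rho)\int_{B_\rho}V^p,\qquad\jb y\,|\nabla G|*V^p\le CU,\qquad\lim_{|y|\to\infty}\frac{D_0'V}V=-\beta.
\end{gathered}
\end{equation}
For the bound on $U^q$, note that $q\kappa=N+2p+2$ and $q(N-2)\ge N+2$. Also $U(\rho)/U(T\rho)\to\infty$ as $T\to\infty$, uniformly in $\rho\ge1$.

By scaling we take $r_0=1$. Write $r=1+\eps\xi$ and replace $(u,v)$ by $(\eps^\beta u,\eps^\alpha v)(re_1+\eps y)$. The system becomes
\begin{equation}\label{eq2}
u=G*(av^p),\quad v=G*(bu^q),\qquad a(y)=K_1(re_1+\eps y),\quad b(y)=K_2(re_1+\eps y).
\end{equation}
Let $\cR$ be the rotation by $2\pi/k$ in the variables $(y_1,y_2)$ about the point $-re_1/\eps$. It preserves $a$ and $b$. Set
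\begin{gather*}
z_j=\cR^j0,\qquad W=\sum_jV(\cdot-z_j),\qquad\omega_t=\sum_j\jb{\cdot-z_j}^{-t},\\
L=\frac1{k\eps},\qquad Q=U(L)+k^p\eps^\kappa.
\end{gather*}
Neighbouring points $z_j$ are at distance comparable to $L$. The quantity $Q$ will measure the interaction of one bubble with the others.

Since $m>m_*$, we can fix $\theta$ close to $\min\{1,\beta\}$ with
\begin{equation}\label{theta}
0<\theta<\min\{1,\beta\},\qquad\min\{\gamma(1-\theta),\kappa-p\theta\}<m.
\end{equation}
In this section $0<\eps\le k^{-1/\theta}$ and $|\xi|\le1$, and all estimates are uniform in these parameters. By Lemma \ref{lemb3}, there is $s\in(N,N+2)$ with
\begin{equation}\label{key}
(G*W^p)^q\le C\omega_s.
\end{equation}
Fix $s_0\in(N,s)$. Let $X$ be the space of continuous functions which are even in $y_2,\dots,y_N$ and have finite norm $\|\varphi\|=\sup\jb y^{s_0}|\varphi|$. Choose $\zeta_0,\zeta_1\in X\cap C_c^\infty$ with $\int\zeta_jD_lU=\delta_{jl}$ for $j,l=0,1$. For $\lambda\in\R^2$ write $\lambda\cdot\zeta=\lambda_0\zeta_0+\lambda_1\zeta_1$.

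We begin with the linear problem. Define $\mathcal A\varphi=qU^{q-1}G*(pV^{p-1}G*\varphi)$.

\begin{Lem}\label{lemlinear}
The operator $\mathcal A$ is compact on $X$. There is a closed subspace $X_0\subset X$ such that $\mathbb L(\varphi,\lambda)=\varphi-\mathcal A\varphi-\lambda\cdot\zeta$ is an isomorphism from $X_0\times\R^2$ onto $X$.
\end{Lem}

\begin{proof}
We have $|G*\varphi|\le C\|\varphi\|V$, hence $|\mathcal A\varphi|\le C\|\varphi\|U^q$. The image of the unit ball is locally equicontinuous, so $\mathcal A$ is compact by \eqref{basic}.

If $\varphi=\mathcal A\varphi$, apply Lemma \ref{lemnonde} to $\Phi=G*\varphi$ and $\Psi=G*(pV^{p-1}\Phi)$. By evenness, the kernel of $I-\mathcal A$ has dimension at most two. Next,
\[
D_l'V=G*(qU^{q-1}D_lU),\qquad D_lU=G*(pV^{p-1}D_l'V),
\]
so Fubini's theorem gives $\int(\varphi-\mathcal A\varphi)D_lU=0$ for $l=0,1$. Since the index of $I-\mathcal A$ is zero, its range has codimension two and is complemented by the span of $\zeta_0,\zeta_1$. Take for $X_0$ a closed complement of the kernel.
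\end{proof}

We now turn to the nonlinear problem. For small $\varphi\in X$ define
\begin{equation}\label{ansatz}
v=\sum_j(V+G*\varphi)\circ\cR^{-j},\qquad u=G*(av^p),\qquad T_k(\varphi)=\psi\,bu^q,\qquad\psi=\frac{\jb y^{-s}}{\omega_s}.
\end{equation}
The functions $u,v$ are invariant under $\cR$, and $\sum_j\psi\circ\cR^{-j}=1$.

\begin{Prop}\label{propnonlinear}
There are $\delta_k\to0$ with the following property. Let $\mathcal B_k=\{\varphi\in X_0:\|\varphi\|\le\delta_k\}$. For large $k$ there is a continuous map
\[
\mathcal B_k\times(0,k^{-1/\theta}]\times[-1,1]\ni(\varphi,\eps,\xi)\longmapsto(\varphi^*,\lambda)\in\mathcal B_k\times\R^2
\]
with relatively compact range and $|\lambda|\le\delta_k$, such that $\varphi^*=\varphi$ implies
\begin{equation}\label{proj}
u=G*(av^p),\qquad v=G*\Big(bu^q+\sum_j(\lambda\cdot\zeta)\circ\cR^{-j}\Big).
\end{equation}
Moreover $u^q\le C\omega_s$, $v=(1+o(1))W$ uniformly, and $(u,v)\to(U,V)$ locally uniformly as $k\to\infty$.
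\end{Prop}

\begin{proof}
We work in a fixed ball of $X$ on which $|G*\varphi|\le V/2$. There $|v-W|\le C\|\varphi\|W$ and $W/2\le v\le2W$. By \eqref{key}, $u^q\le C\omega_s$, and so
\[
0\le T_k(\varphi)\le C\jb y^{-s}.
\]
The functions $T_k(\varphi)$ are locally equicontinuous, so they form a relatively compact subset of $X$. By dominated convergence and this compactness, $T_k$ is continuous in $(\varphi,\eps,\xi)$.

Let $T(\varphi)=(G*(V+G*\varphi)^p)^q$. The maps $\varphi\mapsto(G*\varphi)/V$ and $h\mapsto G*(V^ph)/U$ are bounded and linear from $X$ to $C_b(\R^N)$ and on $C_b(\R^N)$, respectively. Powers are smooth near the constant function $1$. Hence
\[
T(\varphi)=U^q+\mathcal A\varphi+O(\|\varphi\|^2)\quad\text{in }X.
\]

We claim that $e_k=\sup\|T_k(\varphi)-T(\varphi)\|\to0$, where the supremum is over the ball and all parameters. Both functions are $O(\jb y^{-s})$, so it suffices to prove locally uniform convergence. Locally, $a,b,\psi\to1$. Let $\rho_0$ and $J$ be as in Lemma \ref{lemb2}. On $B_{\rho_0}$ the function $av^p-(V+G*\varphi)^p$ is bounded by $CV^p$ and tends to zero locally uniformly. Its part outside $B_{\rho_0}$ has potential at most $CJ\to0$ on compact sets. Thus $u-G*(V+G*\varphi)^p\to0$ locally uniformly, which proves the claim.

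Put $\delta_k=\sqrt{e_k}+1/k$ and
\[
(\varphi^*,\lambda)=\mathbb L^{-1}\big(T_k(\varphi)-U^q-\mathcal A\varphi\big).
\]
On $\mathcal B_k$ we have $\|\varphi^*\|+|\lambda|\le C(e_k+\delta_k^2)\le\delta_k$. If $\varphi^*=\varphi$, then $U^q+\varphi=\psi bu^q+\lambda\cdot\zeta$. Summing over the rotations and convolving with $G$ gives \eqref{proj}. The remaining assertions follow from the estimates above and $\delta_k\to0$.
\end{proof}

\section{Proof of the existence result}

\subsection{Pohozaev identities}
No symmetry is assumed in this subsection. We consider sequences, with the index suppressed, of positive continuous functions $a,b,u,v$ and vectors $\lambda\in\R^2$. We assume that $a,b$ are uniformly bounded, that $\lambda\to0$, and that $(a,b,u,v)\to(1,1,U,V)$ locally uniformly. Fix a constant $\Lambda\ge4\sup a$, and assume
\begin{equation}\label{hyp}
u=G*(av^p),\qquad v=G*g,\qquad g\ge0,\qquad g=bu^q+\lambda\cdot\zeta\ \text{ on }\{u\le2\Lambda U\},
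\end{equation}
where $g$ is continuous.

Let $0\le\eta\le1$ be smooth, equal to $1$ on $[0,\Lambda]$ and to $0$ on $[2\Lambda,\infty)$. Define
\[
\chi=\eta(u/U),\qquad\hat v=G*(\chi g),\qquad\hat u=G*(a\hat v^p).
\]
On each compact set $\chi=1$ eventually. Therefore $\chi g=\chi bu^q+\lambda\cdot\zeta$, and this function is bounded by $CU^q$ and tends to $U^q$. Lemma \ref{lemb1} and \eqref{basic} give
\begin{equation}\label{hat}
|\hat v-V|+\jb y|\nabla(\hat v-V)|\le o(1)V,\qquad\hat u\le\tfrac\Lambda2U,\qquad\jb y|\nabla\hat u|\le CU,
\end{equation}
and $\hat u\to U$ in $C^1_{loc}$. The rest of the solution is described by
\[
w=v-\hat v=G*((1-\chi)g)\ge0,\qquad F=a(v^p-\hat v^p)\ge0,\qquad\cI=\int FV.
\]
We have $u=\hat u+G*F$, so $\cI\le C(u-\hat u)(0)\to0$. The potentials enter through
\[
\cP_l=\int(a-1)P_l+\int(b-1)P_l',\qquad P_l=\hat v^pD_l'\hat v,\quad P_l'=\chi u^qD_l\hat u,\qquad l=0,1.
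\]
Pointwise, $P_l\to V^pD_l'V$ and $P_l'\to U^qD_lU$. Moreover
\begin{equation}\label{Pbound}
|P_0|+\jb y|P_1|\le CV^{p+1},\qquad|P_0'|+\jb y|P_1'|\le CU^{q+1}.
\end{equation}

\begin{Prop}\label{proppoh}
There are numbers $\mathcal J$ with $c\,\cI\le\mathcal J\le C\cI$, where $c>0$, such that
\begin{equation}\label{poh}
\lambda_0+\cP_0=\mathcal J+o(|\lambda|),\qquad\lambda_1+\cP_1=o(\cI+|\lambda|).
\end{equation}
If $u\le\Lambda U$ and $v\le\Lambda V$ on $\overline B_\rho$, with $\rho\ge1$, then $\cI\le CU(\rho)$. If in addition $\kappa<N-2$, then for some $\sigma=\sigma(N,p)>0$,
\begin{equation}\label{pohfine}
|\lambda_1+\cP_1|\le CU(\rho)^{1+\sigma}+o(|\lambda|).
\end{equation}
\end{Prop}

\begin{proof}
{\bf Step 1. The identities.} Since $\nabla G$ is odd and $y\cdot\nabla G+(\alpha+\beta)G=0$, Fubini's theorem gives
\[
\int av^pD_l'\hat v+\int\chi g\,D_lu=0,\qquad l=0,1.
\]
The double integrals converge absolutely by Lemma \ref{lemb1}, because $\int av^pV\le Cu(0)$. Next, $\int\hat v^pD_l'\hat v=0$, since the integrand is a multiple of $\operatorname{div}(y\hat v^{p+1})$ or $\partial_1\hat v^{p+1}$. Also $\int\zeta_jD_lu\to\delta_{jl}$. Hence
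\begin{equation}\label{three}
-\lambda_l-\cP_l=\int FD_l'\hat v+\int\chi u^qD_lu+\int(b-1)\chi u^qD_l(G*F)+o(|\lambda|).
\end{equation}

{\bf Step 2. The last two integrals are $o(\cI)$.} The function $h=|b-1|\chi u^q$ is at most $CU^q$ and tends to zero. By Lemma \ref{lemb1}, the last integral in \eqref{three} is bounded by
\[
C\int F\,\big(G*h+|\nabla G|*(\jb\cdot h)\big)=o(\cI).
\]
For the other one, let $H(t_1,t_2)=\int_0^{t_1}\eta(t/t_2)t^q\,dt$. This function is homogeneous of degree $q+1$, and $0\le H\le Ct_2^{q+1}$. Its derivative $H_2$ in $t_2$ vanishes for $t_1\le\Lambda t_2$ and satisfies $|H_2|\le Ct_2^q$. As $\beta(q+1)=N$, the expression
\[
\chi u^qD_lu+H_2(u,U)D_lU
\]
equals $\operatorname{div}(yH(u,U))$ for $l=0$ and $\partial_1[H(u,U)]$ for $l=1$. Its integral is therefore zero.

Let $E=\{u>\Lambda U\}$. On $E$ we have $G*F\ge\frac\Lambda2U$, by \eqref{hat}. Consequently
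\begin{equation}\label{cut}
\Big|\int\chi u^qD_lu\Big|\le C\int_EU^{q+1}\le C\int_EU^q\,G*F=C\int F\,G*(U^q1_E)=o(\cI).
\end{equation}
The last step uses Lemma \ref{lemb1} and the fact that $E$ leaves every compact set.

{\bf Step 3. The interaction.} By \eqref{hat}, $\int FD_l'\hat v=\int FD_l'V+o(\cI)$. The function $w\ge0$ is harmonic in balls whose radii tend to infinity, and $w(0)\to0$. Harnack's inequality gives, on each fixed ball $B_R$,
\[
F=(p+o(1))V^{p-1}w(0).
\]
In particular $w(0)\le C\cI$. Since $\partial_1V$ is odd in $y_1$, we get $|\int F\partial_1V|\le o(\cI)+C\cI/R$ for each $R$, with $C$ independent of $R$. So this integral is $o(\cI)$.

For $l=0$, fix $R$ so large that
\[
D_0'V\le-\tfrac\beta2V\ \text{ outside }B_R,\qquad\int_{B_R}V^{p-1}D_0'V<0.
\]
The first inequality is possible by \eqref{basic}. If $V^p\notin L^1$, the integral tends to $-\infty$ as $R\to\infty$. If $V^p\in L^1$, it tends to $-\frac\alpha p\int V^p$. Treating $B_R$ and its complement separately, we find $c\,\cI\le-\int FD_0'V\le C\cI$. This proves \eqref{poh}.

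{\bf Step 4. The upper bounds.} Under the additional hypothesis, $\chi=1$ on $B_\rho$. There $w$ is harmonic, so $w\le\Lambda V(\rho)$ and $F\le CV^{p-1}V(\rho)$. By \eqref{basic}, $\int_{B_\rho}FV\le CU(\rho)$. By Newton's theorem, the mean of $u$ over $\partial B_\rho$ is a constant multiple of $\int av^p\max\{|y|,\rho\}^{2-N}$. Hence $\int_{|y|>\rho}FV\le CU(\rho)$ as well.

Finally, \eqref{three} with $l=1$, the first inequality in \eqref{cut}, and Lemma \ref{lemb1} give
\begin{align*}
|\lambda_1+\cP_1|&\le C\int\frac{FV}{\jb y}+C\int_{|y|>\rho}U^{q+1}+o(|\lambda|)\\
&\le CV(\rho)\int_{B_\rho}\jb y^{-\kappa-3}+\frac{CU(\rho)}\rho+o(|\lambda|).
\end{align*}
For $\kappa<N-2$ we have $U(\rho)\asymp\rho^{-\kappa}$, and \eqref{pohfine} follows.
\end{proof}

\subsection{The interaction on a polygon}

\begin{Lem}\label{lemI}
In the setting above, let $a,b$ be given by \eqref{eq2}, with $k\to\infty$, $k\eps\to0$ and $\xi$ bounded. Suppose that $W/2\le v\le2W$ and that $\Lambda$ is a sufficiently large constant. Then $\cI\ge cQ$.

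If also $k\le C\eps^{-\theta}$ for some $\theta<1$ with $0<\theta\le\beta$, then $\cI\le(\log k)^CQ$. If moreover $\kappa<N-2$, then
\begin{equation}\label{fine2}
|\lambda_1+\cP_1|\le\big((\log k)^CQ\big)^{1+\sigma}+o(|\lambda|).
\end{equation}
\end{Lem}

\begin{proof}
Fix a small $\tau>0$. On each of the sets $B_{\tau L}(z_1)$ and $\{\tau<\eps|y|<2\tau\}$ we have $a\ge1/2$ and $W\ge8V$. By \eqref{hat}, $v\ge2\hat v$ there, and so $F\ge cW^p$. The first set contributes at least $cL^{2-N}\int_{B_{\tau L}}V^p\ge cU(L)$ to $\cI$. On the second, $W\ge ck\eps^{N-2}$, and the contribution is at least $ck^p\eps^\kappa$.

For the upper bounds we use Lemma \ref{lemb2}. On $B_{\rho_0/2}$ it gives $v\le C_1V$ and $u\le C_1(U+J)$, with $C_1$ independent of $\Lambda$. Take $\Lambda\ge2C_1$. Define $\rho$ by $U(\rho)=(\log k)^CQ$, with $C$ so large that this number exceeds both $J$ and $U(\rho_0/2)$. Then $\rho\to\infty$, and $u\le\Lambda U$, $v\le\Lambda V$ on $\overline B_\rho$. Now apply Proposition \ref{proppoh}.
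\end{proof}

\subsection{The reduced problem}
Under {\bf(F)}, set $\cE=\eps^m$ if $m<\gamma$, and $\cE=\eps^m|\log\eps|$ otherwise. In both cases $U(1/\eps)=o(\cE)$ as $\eps\to0$.

\begin{proof}[\textbf{Proof of Theorems \ref{th2} and \ref{th1}}]
Let $\eps_k^+=k^{-1/\theta}$. At $\eps=\eps_k^+$ we have $Q\ge c(\eps^{\gamma(1-\theta)}+\eps^{\kappa-p\theta})$, so $Q/\cE\to\infty$ by \eqref{theta}. For fixed $k$ we have $Q\le C_kU(1/\eps)$. We may therefore choose $\eps_k^-\in(0,\eps_k^+)$ at which $kQ\le\cE$.

Let $\Pi$ and $\Pi'$ be the nearest-point projections onto $[\eps_k^-,\eps_k^+]$ and $[-1,1]$. With the notation of Proposition \ref{propnonlinear}, put $\bar\lambda=\lambda_0+\xi\lambda_1$. By Schauder's theorem, the map
\[
(\varphi,\eps,\xi)\longmapsto\big(\varphi^*,\ \Pi(\eps-\bar\lambda),\ \Pi'(\xi+\lambda_1)\big)
\]
has a fixed point in $\mathcal B_k\times[\eps_k^-,\eps_k^+]\times[-1,1]$. We show that $\lambda=0$ there when $k$ is large.

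The corresponding pairs satisfy \eqref{hyp}. Indeed, by symmetry $bu^q\ge c>0$ on the supports of the functions $\zeta_l\circ\cR^{-j}$, while $U\to0$ on those with $j\ne0$. Proposition \ref{proppoh} and Lemma \ref{lema1} give first $|\lambda|\le C(\cI+\cE)$, and then
\begin{equation}\label{balance}
c\,\cI-C\cE\le\bar\lambda\le C\cI-c\,\cE.
\end{equation}
By Lemma \ref{lemI}, $\bar\lambda>0$ if $\eps=\eps_k^+$, and $\bar\lambda<0$ if $\eps=\eps_k^-$. Both cases contradict $\eps=\Pi(\eps-\bar\lambda)$. Thus $\eps$ is an interior point, $\bar\lambda=0$, and $\cI\asymp\cE$.

Now $|\lambda|\le2|\lambda_1|$, and we claim that
\[
\lambda_1+\cP_1=o(\eps^m+|\lambda_1|).
\]
For $m<\gamma$ this is \eqref{poh}. Otherwise $m=\kappa<N-2$, and it follows from \eqref{fine2}, because $Q\le C\cI\le C\eps^m|\log\eps|$ and $\log k\le|\log\eps|$. By Lemma \ref{lema1},
\[
(1+o(1))\lambda_1=-\eps^m(\Gamma(\xi)+o(1)),\qquad\pm\Gamma(\pm1)>0.
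\]
So $\xi=\pm1$ contradicts $\xi=\Pi'(\xi+\lambda_1)$. Hence $\lambda_1=0$ and $\lambda_0=0$.

By Proposition \ref{propnonlinear}, we have obtained a polygonal sequence of solutions. Dominated convergence gives
\[
\int bu^{q+1}=k\int\psi bu^{q+1}=k\Big(\int U^{q+1}+o(1)\Big).
\]
In the original variables, each of the $k$ disjoint balls $B_\eps(x_j)$ carries a fixed positive amount of energy. The solutions are not radial, since $\eps^\alpha v_k$ tends to $V(0)$ at the vertices and to zero at the midpoints of the arcs between them.
\end{proof}

\section{The optimality of the flatness condition}

We shall use a universal bound. On a fixed ball $B$, the integral equations give $\inf_Bu\ge c(\inf_Bv)^p$ and $\inf_Bv\ge c(\inf_Bu)^q$. Since $pq>1$, every solution satisfies
\begin{equation}\label{univ}
\inf_Bu+\inf_Bv\le C_B.
\end{equation}
The failure of {\bf(F)} means that the pair $(\nu_1,\nu_2)=(m_1,m_2)$ satisfies
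\begin{equation}\label{notF}
\nu_1,\nu_2\ge\gamma,\qquad\text{and}\qquad\nu_1>\gamma\ \text{ if }\ \gamma<N-2.
\end{equation}

\subsection{Polygonal solutions}

\begin{proof}[\textbf{Proof of Theorem \ref{th3}(i)}]
After rescaling, Proposition \ref{proppoh} and Lemma \ref{lemI} apply with $\lambda=0$. If {\bf(F)} fails, Lemma \ref{lema1} gives
\[
cU(L)\le\cI\le C\cP_0\le CU(1/\eps)=CU(kL).
\]
This is impossible as $k\to\infty$.

Suppose next that $m<m_*$. Then $\beta<1$ and $m<\gamma$. On the unit ball the original solutions satisfy $v_k\ge ck\eps^\beta$, so $k\le C\eps^{-\beta}$ by \eqref{univ}. Lemma \ref{lema1} and Lemma \ref{lemI}, with $\theta=\beta$, yield
\[
c\,\eps^m\le\cP_0+\xi\cP_1\le C\cI\le|\log\eps|^C\big(\eps^{\gamma(1-\beta)}+\eps^\beta\big).
\]
This contradicts $m<m_*$.
\end{proof}

\subsection{A Harnack inequality}
We need the following classification.

\begin{Lem}[{\cite[Theorem 1.1]{GHPY}}]\label{lemclass}
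Let $N\ge3$ and let $p,q>0$ satisfy \eqref{pq}. Every positive classical solution of $-\Delta u=v^p$, $-\Delta v=u^q$ in $\R^N$ has the form $(\mu^\beta U,\mu^\alpha V)(\mu(\cdot-z))$, with $\mu>0$ and $z\in\R^N$.
\end{Lem}

We use a variant of the flatness condition of \cite{Li}. For $0<\nu\le1$, a function $K$ is \emph{$\nu$-flat} on a closed ball if it is $C^{0,\nu}$ there. For $\nu>1$, it is $\nu$-flat if it is $C^{1,\sigma}$ for some $\sigma\in(0,1)$ and, for every $\delta>0$,
\begin{equation}\label{flat}
|\nabla K(x)-\nabla K(z)|\le\delta|\nabla K(x)|+C_\delta|x-z|^{\nu-1}
\end{equation}
on the ball. Flatness of one order implies flatness of every lower order. In the next proposition the potentials need not be radial.

\begin{Prop}\label{propharnack}
Let $K_i$ be $\nu_i$-flat on $\overline B_{3\tau}(x_*)$, where \eqref{notF} holds. If $\gamma>1$, assume also that $\nabla K_1\cdot\nabla K_2\ge0$ there. Then there is $C$ such that every solution satisfies
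\[
\sup_{B_\tau(x_*)}u\cdot\inf_{B_{3\tau}(x_*)}v\le C,\qquad\int_{B_\tau(x_*)}K_2u^{q+1}\le C.
\]
\end{Prop}

\begin{proof}
The second bound follows from the first, since $\int_{B_\tau(x_*)}K_2u^q\le C\inf_{B_{3\tau}(x_*)}v$. Suppose that the first fails along a sequence.

{\bf Step 1. Blow-up.} By \eqref{univ}, $\sup_{B_\tau(x_*)}u\to\infty$. Let $M=u^{1/\beta}+v^{1/\alpha}$, and let $\bar x$ maximize $(2\tau-|x-x_*|)M(x)$ on $\overline B_{2\tau}(x_*)$. With $d=2\tau-|\bar x-x_*|$, we have
\[
dM(\bar x)\to\infty,\qquad M\le2M(\bar x)\ \text{ on }B_\tau(x_*)\cup B_{d/2}(\bar x).
\]
Rescale about $\bar x$ by the length $1/M(\bar x)$. A subsequence converges locally to a nontrivial nonnegative solution with constant coefficients. Both components are positive by the maximum principle. Since $pq\ne1$, multiplying them by constants makes the coefficients equal to one, and Lemma \ref{lemclass} applies.

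We thus find $\eps\asymp1/M(\bar x)$, points $x=\bar x+O(\eps)$ and constants $A,B\asymp1$ such that $(A\eps^\beta u,B\eps^\alpha v)(x+\eps y)$ satisfies the hypotheses of Proposition \ref{proppoh}, with
\[
\lambda=0,\qquad a(y)=\frac{K_1(x+\eps y)}{K_1(x)},\qquad b(y)=\frac{K_2(x+\eps y)}{K_2(x)}.
\]
From now on $(u,v)$ denotes this rescaled pair, and $R=\tau/(2\eps)$. The original supremum is at most $C\eps^{-\beta}$, so our assumption gives
\begin{equation}\label{big}
\eps^{2-N}\inf_{B_R}v\to\infty.
\end{equation}

{\bf Step 2. We prove that $\cI\le CU(1/\eps)$.} Suppose first that $\gamma<1$ or $\gamma=1=N-2$. We may lower $\nu_1,\nu_2$ to at most one while keeping \eqref{notF}. Then $|a-1|\le C\min\{1,\eps|y|\}^{\nu_1}$, and similarly for $b$. By \eqref{Pbound} and \eqref{tail}, $|\cP_0|\le CU(1/\eps)$, and \eqref{poh} gives the claim.

Suppose next that $\gamma=1<N-2$. Then $\kappa=1$, $\nu_1>1$ and $U(1/\eps)\asymp\eps$. The term of $\cP_0$ containing $b$ is $O(\eps)$ as before. On $B_R$,
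\[
a-1=\mathbf a\cdot y+O\big((\eps|y|)^{1+\sigma}\big),\qquad\mathbf a=\nabla a(0)=O(\eps).
\]
The remainder and the exterior of $B_R$ contribute $O(\eps)$, since $|P_0|\le C\jb y^{-N-1}$. As $\chi g\le C\jb y^{-N-2}$, for $|y|\ge1$ we have
\[
\hat v=G\int\chi g+O(|y|^{1-N}),\qquad\nabla\hat v=\nabla G\int\chi g+O(|y|^{-N}).
\]
So $P_0$ differs from a radial function by $O(\jb y^{-N-2})$, and $\int_{B_R}yP_0=O(1)$. Again $\cP_0=O(\eps)$.

Finally let $\gamma>1$, so that $\jb yV^{p+1}\in L^1$. Put $\mathbf a=\nabla a(0)$ and $\mathbf b=\nabla b(0)$. After a rotation, $\frac{\mathbf a}{p+1}+\frac{\mathbf b}{q+1}=te_1$ with $t\ge0$. Since $\mathbf a\cdot\mathbf b\ge0$, we have $|\mathbf a|+|\mathbf b|\le Ct$. By \eqref{flat}, on $B_R$,
\[
|a-1-\mathbf a\cdot y|\le C\delta t|y|+C_\delta(\eps|y|)^{\nu_1},
\]
and similarly for $b$. Let $S=\int U^{q+1}=\int V^{p+1}$. Using \eqref{Pbound}, \eqref{tail} and dominated convergence, we obtain
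\[
|\cP_0|\le Ct+CU(1/\eps),\qquad|\cP_1+St|\le(C\delta+o(1))t+C_\delta U(1/\eps).
\]
Fix $\delta$ small. Since $\cP_1=o(\cI)$, we get $t\le o(\cI)+CU(1/\eps)$. The claim now follows from $c\,\cI\le\cP_0$.

{\bf Step 3. Contradiction.} Local convergence shows that $\inf_{B_R}v\to0$. Define $\rho$ by $4V(\rho)=\inf_{B_R}v$. Then $\rho\to\infty$, and $\eps\rho\to0$ by \eqref{big}. On $\partial B_\rho$ we have $w=v-\hat v\ge V(\rho)$. As $w$ is superharmonic, this holds throughout $B_\rho$. Therefore $F\ge cV^{p-1}V(\rho)$ in $B_\rho$, and $\cI\ge cU(\rho)$ by \eqref{basic}. Since $U(\rho)/U(1/\eps)\to\infty$, this contradicts Step 2.
\end{proof}

\subsection{Energy bounds}

\begin{proof}[\textbf{Proof of Theorem \ref{th3}(ii)}]
We check that $K_i$ is $m_i$-flat near the sphere. For $m_i\le1$ this is immediate from {\bf(K$'$)}. For $m_i>1$, let $d$ be the distance to the sphere. Then
\begin{equation}\label{crit}
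|\nabla K_i|\asymp d^{m_i-1},\qquad|\nabla^2K_i|\le Cd^{m_i-2}.
\end{equation}
If $|x-z|\le\delta d(x)$ with $\delta\le1/2$, the two gradients in \eqref{flat} differ by at most $C\delta|\nabla K_i(x)|$. Otherwise both are at most $C_\delta|x-z|^{m_i-1}$. The same dichotomy shows that $\nabla K_i$ is H\"older continuous.

Both $K_1'$ and $K_2'$ have the sign of $r_0-r$. Now cover the sphere by finitely many small balls and apply Proposition \ref{propharnack}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th3}(iii)}]
These potentials satisfy {\bf(K)} and {\bf(K$'$)} with $r_0=1$. Near the origin they satisfy \eqref{crit} with $d=|y|$ and $2N$ in place of $m_i$. Near any other point they are smooth with nonzero gradient, hence flat of every order. Their radial derivatives have the same sign. Proposition \ref{propharnack} therefore bounds the energy in $B_5$.

For the exterior we use moving planes in integral form, as in \cite{CLO}. Fix a solution and a unit vector $e$. For $t\ge2$ let $\Sigma_t=\{y\cdot e>t\}$, and let $y^t$ be the reflection of $y$ in $\partial\Sigma_t$. For $z\in\Sigma_t$ we have $K_i(z^t)>K_i(z)$. For $y\in\Sigma_t$,
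\begin{equation}\label{refl}
u(y)-u(y^t)=\int_{\Sigma_t}\big(G(y-z)-G(y^t-z)\big)\big((K_1v^p)(z)-(K_1v^p)(z^t)\big)\,dz,
\end{equation}
and likewise for $v$. The kernel lies between $0$ and $G(y-z)$. Set
\[
A_t=\sup_{y\in\Sigma_t}\Big(1-\frac{u(y^t)}{u(y)}\Big)_+,\qquad A_t'=\sup_{y\in\Sigma_t}\Big(1-\frac{v(y^t)}{v(y)}\Big)_+,\qquad E_t=\{z\in\Sigma_t:u(z)>u(z^t)\}.
\]
Since $1-(1-x)^p\le\max\{1,p\}x$ on $[0,1]$, we obtain
\[
A_t\le\max\{1,p\}A_t',\qquad A_t'\le qA_t\,\sup\frac{G*(K_2u^q1_{E_t})}v.
\]
Here $K_2u^q\le C\jb y^{-N-1}$ and $v\ge cV$, with constants depending on the solution. By Lemma \ref{lemb1}, if $1_{E_t}\to0$ almost everywhere along a sequence of values of $t$, then $A_t=A_t'=0$ eventually along it.

It follows that the closed set $\{t\ge2:A_t=A_t'=0\}$ contains all large $t$. It is also open in $[2,\infty)$. Indeed, at any point $t$ of this set, \eqref{refl} gives $u(y)<u(y^t)$ in $\Sigma_t$, so $1_{E_{t'}}\to0$ almost everywhere as $t'\to t$. Hence $u(y)\le u(y^t)$ in $\Sigma_t$ for all $t\ge2$ and all $e$.

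If $|y|\ge5$ and $|z|\le1$, the hyperplane bisecting $y$ and $z$ is at distance at least $(|y|-|z|)/2\ge2$ from the origin. So $u(y)\le\inf_{B_1}u\le C$, by \eqref{univ}. Since $K_2\in L^1$, the energy outside $B_5$ is uniformly bounded as well.
\end{proof}

\appendix

\section{Expansion of the potential terms}

If \eqref{notF} holds, then for small $\eps$,
\begin{equation}\label{tail}
\int\min\{1,\eps\jb y\}^{\nu_1}V^{p+1}+\int\min\{1,\eps\jb y\}^{\nu_2}U^{q+1}\le CU(1/\eps).
\end{equation}
Indeed, the second integral is $O(\eps^\gamma)$, since $\jb y^\gamma U^{q+1}\in L^1$. The first is $O(\eps^\kappa)$ if $\kappa<N-2$, because then $\nu_1>\kappa$. It is $O(\eps^{N-2}|\log\eps|)$ if $\kappa=N-2$, and $O(\eps^{N-2})$ if $\kappa>N-2$.

\begin{Lem}\label{lema1}
In the setting of Proposition \ref{proppoh}, let $a,b$ be given by \eqref{eq2}, with $\eps\to0$ and $\xi$ bounded, and assume {\bf(K)}. If {\bf(F)} fails, then $|\cP_0|\le CU(1/\eps)$. If {\bf(F)} holds, then
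\[
\cP_1=\eps^m(\Gamma(\xi)+o(1)),\qquad\cP_0+\xi\cP_1\asymp\cE,
\]
where $\Gamma$ is continuous and $\xi\Gamma(\xi)>0$ for $\xi\ne0$.
\end{Lem}

\begin{proof}
Write $|re_1+\eps y|-1=\eps(\xi+h(y))$. Then $y_1\le h\le|y|$, and $h\to y_1$ locally uniformly. By {\bf(K)} and boundedness,
\[
|a-1|\le C\min\{1,\eps\jb y\}^{m_1},\qquad|b-1|\le C\min\{1,\eps\jb y\}^{m_2}.
\]
The first assertion follows from \eqref{Pbound} and \eqref{tail}.

Assume {\bf(F)}, so that $m\le\kappa$. Passing to a subsequence, we may suppose that $\xi$ converges. Let $c_i'=c_i$ if $m_i=m$, and $c_i'=0$ otherwise. The function
\[
\Theta=\frac{c_1'}{p+1}V^{p+1}+\frac{c_2'}{q+1}U^{q+1}
\]
is positive, radial and strictly decreasing. Since $\jb y^{m-1}V^{p+1}\in L^1$, dominated convergence gives the expansion of $\cP_1$, with
\[
\Gamma(\xi)=-\int|y_1+\xi|^m\partial_1\Theta=\int_{y_1>0}\big(|y_1+\xi|^m-|y_1-\xi|^m\big)|\partial_1\Theta|.
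\]
This has the sign of $\xi$. If $m<\gamma$, then $\jb y^mV^{p+1}\in L^1$, and in the same way
\[
\eps^{-m}(\cP_0+\xi\cP_1)=-\int|y_1+\xi|^m\operatorname{div}\big((y+\xi e_1)\Theta\big)+o(1)=m\int|y_1+\xi|^m\Theta+o(1).
\]

It remains to treat $m=m_1=\kappa<N-2$. The term of $\cP_0$ containing $b$ is $O(\eps^m)$. Fix $R$ large and $\tau$ small. The regions $|y|<R$ and $|y|>\tau/\eps$ contribute $O(\eps^m)$ to $\int(a-1)P_0$. In between, {\bf(K)}, \eqref{basic} and \eqref{hat} give
\[
(a-1)P_0\asymp\eps^m|\xi+h|^m|y|^{-N-m}.
\]
There $|\xi+h|\le2|y|$, and $\xi+h\ge|y|/4$ on the cone $y_1\ge|y|/2$. Hence $\cP_0\asymp\eps^m|\log\eps|$.
\end{proof}

\section{Some technical estimates}

We use the standard bound (compare \cite[Lemma B.2]{WY})
\begin{equation}\label{conv}
|y|^{-t}*\jb y^{-t'}\le C\jb y^{N-t-\min\{t',N\}},\qquad0<t<N,\quad t+t'>N,
\end{equation}
with an extra factor $\log(2+|y|)$ when $t'=N$.

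\begin{Lem}\label{lemb1}
If $|h|\le C\jb y^{-s}$ with $s>N$, then
\[
G*|h|+\jb y\,|\nabla G|*|h|+|\nabla G|*(\jb\cdot|h|)\le CV.
\]
Along a sequence of such functions, with a uniform bound, which tends to zero almost everywhere, the right side may be replaced by $o(1)V$.
\end{Lem}

\begin{proof}
The third term is controlled by the first two, since $\jb z\le\jb y+|y-z|$. Fix $s'\in(N,s)$ and $t>\max\{N,N/(s-s')\}$. H\"older's inequality and \eqref{conv} bound the first two terms by $C\|\jb\cdot^{s'}h\|_{L^t}V$. This norm is bounded, and in the second case it tends to zero by dominated convergence.
\end{proof}

Below, $k\to\infty$ and $r\to1$. Let $\Omega$ be the sector of points for which $z_0=0$ is a nearest vertex. It contains $B_L$. For $|j|\le k/2$ we have $|z_j|\asymp|j|L$. For $y\in\Omega$ we have $|y-z_j|\ge\max\{|y|,|z_j|/2\}$.

\begin{Lem}\label{lemb2}
Suppose that $k\le C\eps^{-\theta}$, with $\theta<1$ and $0<\theta\le\beta$. Let $\rho_0=L/\log k$. Then $\rho_0\to\infty$. On $B_{\rho_0}$ we have $W-V\le CL^{2-N}\log k$ and $W\le CV$. Moreover
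\[
J:=\int_{|y|>\rho_0}W^pV\le(\log k)^CQ,
\]
and $(\log k)^CQ\to0$ for every fixed $C$.
\end{Lem}

\begin{proof}
We have $L\ge ck^{1/\theta-1}$ and $k^p\eps^\kappa\le C\eps^\beta$, which give the two limits. Let $n(d)=\min\{k,1+d/L\}$. For $y\in\Omega$ with $|y|=d$,
\[
W-V\le C\sum_{j=1}^k(d+jL)^{2-N}\le C\,n(d)(d+L)^{2-N}\log k.
\]
This gives the bounds on $B_{\rho_0}$. The sets $\cR^j(\Omega\cap B_d)$, $0\le j\le n(d)-1$, have disjoint interiors and lie in $B_{Cd}$. Hence $|\Omega\cap B_d|\le Cd^N/n(d)$.

Rotating each sector back to $\Omega$, we find
\[
J=\int_{B_{\rho_0}}W^p(W-V)+\int_{\Omega\setminus B_{\rho_0}}W^{p+1}.
\]
The first integral is at most $CU(L)\log k$, by \eqref{basic}. The second is at most $C(\log k)^{p+1}\sum n(d)^pd^{-\kappa}$, where $d$ runs over $\rho_0,2\rho_0,4\rho_0,\dots$. The terms with $d\le L$ add up to at most $C(\log k)^\kappa L^{-\kappa}$. Those with $d\ge kL=1/\eps$ add up to at most $Ck^p\eps^\kappa$. There are $O(\log k)$ remaining terms. For these $n(d)\asymp d/L$, so each is at most $C(L^{-\kappa}+k^p\eps^\kappa)$. Since $L^{-\kappa}\le CU(L)$, the lemma follows.
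\end{proof}

\begin{Lem}\label{lemb3}
If $k\le\eps^{-\theta}$ with $0<\theta<\min\{1,\beta\}$, then $(G*W^p)^q\le C\omega_s$ for some $s>N$ which depends only on $N,p,\theta$.
\end{Lem}

\begin{proof}
On $\Omega$, and hence everywhere,
\[
\omega_\theta\le1+C\sum_{j=1}^k(jL)^{-\theta}\le1+Ck\eps^\theta\le C.
\]
H\"older's inequality and \eqref{conv} therefore give
\begin{equation}\label{holder}
\omega_t^\nu\le C\omega_{\theta+\nu(t-\theta)}\quad(\nu\ge1,\ t\ge\theta),\qquad G*\omega_{t+2}\le C\omega_t\quad(0<t<N-2).
\end{equation}

Let $p\ge1$. Then $\theta+p(N-2-\theta)\ge\beta+p\alpha=2\beta+2$, so $W^p\le C\omega_{2\beta+2}$. Since $2\beta\le N-2$, we obtain $(G*W^p)^q\le C\omega_{\theta+q(t-\theta)}$ for $\theta<t<2\beta$. As $t\uparrow2\beta$, this exponent tends to $N+(q-1)(\beta-\theta)>N$.

Let $p<1$, which forces $N\ge5$. Put $d(y)=\min_j\jb{y-z_j}$. Then $d\ge\jb{y''}$, where $y''=(y_3,\dots,y_N)$. Integrating $G$ in the first two variables gives the fundamental solution in $\R^{N-2}$. Thus $G*d^{-\nu}\le C$ for $\nu>2$. Write $\nu'=\nu(1-p)/p$ and $t=N-4-\nu'$. As $\nu\downarrow2$, the number $t$ increases to $\kappa/p\in(\beta,N-2)$. For $\nu$ close to $2$, H\"older's inequality and $Wd^{\nu'}\le C\omega_{t+2}$ give
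\[
G*W^p\le\big(G*(Wd^{\nu'})\big)^p\,(G*d^{-\nu})^{1-p}\le C\omega_t^p.
\]
Since $pq>1$, \eqref{holder} yields $(G*W^p)^q\le C\omega_{\theta+pq(t-\theta)}$. As $\nu\downarrow2$, this exponent tends to $N+(pq-1)(\beta-\theta)>N$.
\end{proof}

\end{document}
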